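\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sat}{S_{\mathrm{at}}}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}

\title[Few models without the weak diamond]{Few models and $\omega$-stability without the weak diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Atomic classes; Number of models; Stability; Symmetry; Splitting; Limit types; Morasses; Strong colorings}

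\begin{document}

\begin{abstract}
Assuming $2^{\aleph_0}<2^{\aleph_1}$, Shelah proved that a complete sentence of $L_{\omega_1,\omega}$ with fewer than $2^{\aleph_1}$ models of size $\aleph_1$ is $\omega$-stable. We prove this in ZFC for two large families of sentences: those that are stable one formula at a time, and those whose limit types do not split over finite sets. In particular, the atomic models of a countable stable theory either form an $\omega$-stable class or include $2^{\aleph_1}$ models of size $\aleph_1$.

The key results are a derivation of symmetry from few models, valid for an arbitrary closure operator, and two many-models theorems proved along a morass. We assume neither amalgamation nor the existence of a model above $\aleph_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The structure theory of abstract elementary classes starts by turning a bound on the number of models into stability and symmetry. With amalgamation and no maximal models, categoricity does this in ZFC. Superstability comes from the argument of Shelah and Villaveces \cite{ShVi}, and symmetry from the work of VanDieren and Vasey \cite{VV}. These arguments need arbitrarily large models.

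Without large models, the basic result is Shelah's \cite{Sh83}. If $2^{\aleph_0}<2^{\aleph_1}$, then a complete sentence of $L_{\omega_1,\omega}$ with fewer than $2^{\aleph_1}$ models of size $\aleph_1$ is $\omega$-stable. This is the first step towards excellence and the model for later constructions of good frames \cite[Chapter II]{Sh09}. For $L_{\omega_1,\omega}(Q)$ the cardinal arithmetic is necessary, by an example of Shelah under Martin's axiom \cite[Chapter 17]{Bal}. Whether it is necessary for $L_{\omega_1,\omega}$ is a long-standing problem; see \cite{BLS24,BLS25}.

\subsection{Removing the weak diamond}

As usual we replace the sentence by the class $\K$ of atomic models of a countable complete theory. Three consequences of having few models in $\aleph_1$ were obtained in ZFC in \cite{BLS16,LS,BLS25}. The pseudo-minimal types are dense, there are few types over the pseudo-closure of a finite set, and every type has an ordinal rank. The conclusion of $\omega$-stability was reached in \cite{BLS24}, assuming categoricity in $\aleph_1$ and a model of size $(2^{\aleph_0})^+$. We reach it from few models. The terms below are defined in Section \ref{background}.

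\begin{theorem}\label{main}
Let $\K$ be an atomic class with an uncountable model and fewer than $2^{\aleph_1}$ models of size $\aleph_1$. The following are equivalent:
\begin{enumerate}
\item $\K$ is $\omega$-stable.
\item $\K$ is locally stable.
\item Every limit type over a model of size $\aleph_1$ is constrained.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{stable-cor}
Let $T$ be a countable complete stable theory with an uncountable atomic model. Either the class of atomic models of $T$ is $\omega$-stable, or $T$ has $2^{\aleph_1}$ atomic models of size $\aleph_1$.
\end{corollary}

An $\omega$-stable atomic class has amalgamation in $\aleph_0$ and a type-full good $\aleph_0$-frame \cite[Chapter 19]{Bal}, \cite{SV}. So under (2) or (3) these also follow from few models in ZFC.

Theorem \ref{main} falls short of removing the weak diamond from Shelah's theorem altogether. It shows that a counterexample must have both an unstable formula and an unconstrained limit type. We do not know whether such a class can have few models (Question \ref{q}).

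\subsection{Symmetry from few models}

Instability need not be visible in the types that are generic for pseudo-closure. We therefore work with a coarser closure operator, which absorbs the $\omega$-stable part of the class. Theorem \ref{wf} shows that few models rule out infinite forking chains for \emph{every} closure operator. This yields a symmetric independence relation on finite tuples. For pseudo-closure, Theorem \ref{wf} is the main result of \cite{BLS25}, and our proof adapts the ``better chains'' used there. Our based tuples are a variant of the domination in that paper, without its assumption of finite rank.

\subsection{Two many-models theorems}

We then fix a minimal type that has no stationary extension, and study how two of its realizations can be amalgamated. If the amalgam is never determined by the two separate types, a strong coloring of $\omega_1$ gives many models (Theorem \ref{homog}). If there is an invariant way to tell how close two types are, we get many models whose sets of distances are almost disjoint (Theorem \ref{calm}). When neither happens, the type can be amalgamated with itself $\omega_1$ times, and this produces an unconstrained limit type.

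\subsection{Notes}

The reader should know the basics of atomic classes \cite[Chapters 6, 18, 19]{Bal}. Almost disjoint sets of distances were used by Laskowski and Shelah \cite{LS}, for types over the pseudo-closure of a finite set. Duplicating one coordinate at a time is the method of \cite{BL}. Using a strong coloring to control a structure of size $\aleph_1$ goes back at least to \cite{SS}. The morass replaces the forcing and absoluteness arguments of \cite{BLS16,LS,BLS24}.

\section{Background}\label{background}

Fix a countable complete theory $T$ with an uncountable atomic model. Let $\K$ be the class of atomic models of $T$, and $\M$ its countable member. Every countable atomic set embeds elementarily in $\M$, and $\M$ is homogeneous. Lower case letters denote finite tuples or finite sets, taken from $\M$ unless another model is specified. Juxtaposition denotes union, and $a\equiv_r b$ means $\tp(a/r)=\tp(b/r)$.

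For $M\in\K$, let $\Sat(M)$ be the set of types $\tp(a/M)$ with $Ma$ atomic.

\begin{definition}
Let $M\in\K$ be countable.
\begin{enumerate}
\item $\K$ is \emph{$\omega$-stable} if $\Sat(M)$ is countable.
\item $\K$ is \emph{locally stable} if, for each formula $\varphi(x,y)$, the members of $\Sat(M)$ induce only countably many $\varphi$-types.
\item A type over a model is \emph{constrained} if it does not split over some finite set. A pair $M\prec M'$ is \emph{constrained} if every tuple of $M'$ has a constrained type over $M$.
\item $p\in\Sat(N)$ is a \emph{limit type} if $N$ realizes the restriction of $p$ to each countable submodel.
\end{enumerate}
\end{definition}

\begin{fact}[\cite{Sh83}; {\cite[Chapter 18]{Bal}}]\label{wch}
If $2^{\aleph_0}<2^{\aleph_1}$ and $\K$ has fewer than $2^{\aleph_1}$ models of size $\aleph_1$, then $\K$ is $\omega$-stable.
\end{fact}

\begin{fact}[{\cite[Section 2]{BLS24}}]\label{bls}
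\leavevmode
\begin{enumerate}
\item If $\K$ has fewer than $2^{\aleph_1}$ models of size $\aleph_1$, there are only countably many constrained types over $\M$.
\item If $M\prec M'$ and $M'\prec M''$ are constrained pairs, so is $M\prec M''$.
\item If $\K$ is $\omega$-stable, every member of every $\Sat(N)$ is constrained.
\end{enumerate}
\end{fact}

In view of Fact \ref{wch}, we assume the following until the proof of Theorem \ref{main}.

\begin{hypothesis}\label{hyp}
$2^{\aleph_0}=2^{\aleph_1}$, and $\K$ has fewer than $2^{\aleph_1}$ models of size $\aleph_1$.
\end{hypothesis}

A model of size $\aleph_1$ has only $\aleph_1$ finite tuples. So to contradict Hypothesis \ref{hyp}, it is enough to find $2^{\aleph_0}$ models of size $\aleph_1$ that are pairwise non-isomorphic over a fixed finite set.

We use two combinatorial theorems of ZFC. The first is the existence of a neat simplified $(\omega,1)$-morass.

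\begin{fact}[Velleman \cite{Vel}]\label{morass}
There are integers $0\le k_n<\theta_n$, with $\theta_0=1$ and $\theta_{n+1}=2\theta_n-k_n$, and sets $\F_n$ of increasing maps $\theta_n\to\omega_1$, as follows. Let $\iota:\theta_n\to\theta_{n+1}$ be the inclusion. Let $\pi:\theta_n\to\theta_{n+1}$ fix each $i<k_n$ and add $\theta_n-k_n$ to each $i\ge k_n$.
\begin{enumerate}
\item $\F_n=\{f\iota,f\pi : f\in\F_{n+1}\}$.
\item Any two members of $\F_n$ arise from a single member of some $\F_l$ by composing with maps $\iota$ and $\pi$.
\item The ranges of the members of $\F_0$ cover $\omega_1$.
\item\label{coh} If $f,g\in\F_n$ and $f(i)=g(j)$, then $i=j$ and $f\rest i=g\rest i$.
\end{enumerate}
\end{fact}

The second is an instance of $\mathrm{Pr}_1(\aleph_1,\aleph_1,\aleph_1,n)$, which builds on Moore's work \cite{Mo}.

\begin{fact}[Peng and Wu \cite{PW}]\label{coloring}
There is $\chi:[\omega_1]^2\to\omega$ with the following property. Given a color and an uncountable family of pairwise disjoint subsets of $\omega_1$ of size at most $3$, there are members $u,v$ with $\max u<\min v$ such that $\chi$ takes that color on all of $u\times v$.
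\end{fact}

\section{Symmetry from few models}

\begin{definition}
A \emph{closure operator} assigns to each finite $r\subseteq\M$ a set $\cl(r)\subseteq\M$, invariantly under automorphisms, so that:
\begin{enumerate}
\item $r\subseteq\cl(r)\subseteq\cl(rs)$, and $\cl(rs)=\cl(r)$ if $s\subseteq\cl(r)$.
\item (Extension) If $x\notin\cl(r)$ and $y$ is finite, then $x\notin\cl(ry')$ for some $y'\equiv_r y$.
\item $\cl(\emptyset)\ne\M$.
\end{enumerate}
\end{definition}

By invariance, $\cl$ makes sense in every atomic model. For infinite $A$, $\cl(A)$ is the union of the closures of the finite subsets of $A$. Applying extension repeatedly, if $x_i\notin\cl(rx_{<i})$ for all $i$, then any $y$ has a conjugate $y'$ over $r$ with $x_i\notin\cl(ry'x_{<i})$ for all $i$. We also call this extension. Fix a closure operator for the rest of the section.

\begin{definition}
We say $b$ \emph{forks between $s$ and $s'$} if $s\subseteq s'$ and $s'\cap\cl(sb)\not\subseteq\cl(s)$. Let $\R$ be a family of finite sets.
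\begin{enumerate}
\item $\R$ is \emph{unbounded} if, for $r\in\R$, every $y$ has a conjugate $y'$ over $r$ with $ry'\in\R$, and $re\in\R$ for all $e\in\cl(r)$.
\item $\R$ is \emph{restless for $b$} if, for each $r\in\R$, $b$ forks between some $s\supseteq r$ and some $s'\in\R$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{wf}
No nonempty unbounded family is restless for a tuple.
\end{theorem}

\begin{proof}
Let $\R(b)$ consist of all subsets of members of unbounded families that are restless for $b$. It is itself unbounded and restless for $b$. Suppose $\emptyset\in\R(b_*)$. For each $S\subseteq\omega_1\setminus\{0\}$ we build a model from which $S$ can be recovered modulo the nonstationary ideal. This gives $2^{\aleph_1}$ models, a contradiction.

\emph{Approximations.} Order $I=\omega_1\times\mathbb{Q}^{\ge0}$ lexicographically, and call its elements levels. The level $\hat\delta=(\delta,0)$ is \emph{special} if $\delta\in S$ and \emph{empty} otherwise. All other levels are \emph{ordinary}. An approximation $c$ consists of a finite set of levels including $\hat0$, finitely many variables at each of its non-empty levels, and a complete type in these variables realized in $\M$. We identify $c$ with a realization and write $c^{<i}$ for its part below level $i$. It also carries promises:
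\begin{itemize}
\item Each special level $i$ has a designated tuple $b_i\equiv b_*$, with $c^{<i}\in\R(b_i)$.
\item An ordinary level $i$ may have a designated element $x_i$, with $x_i\notin\cl(c^{<i})$.
\end{itemize}
Going up the levels and using extension and unboundedness, we get:

$(*)$ Every $y$ has a conjugate over $c^{<i}$ that can be adjoined below level $i$ without breaking a promise at any level $\ge i$. An element of $\cl(c^{<i})$ can be adjoined as it is.

\emph{A generic model.} Consider approximations up to isomorphism, remembering only the order and the kind of the levels. There are countably many. A class $\mathcal D$ of extensions of $c$ is \emph{dense} if every extension of $c$ can be extended into $\mathcal D$ by adding variables and ordinary levels. Fix a countable elementary submodel $H$ of a large $H(\lambda)$ containing $T,\cl,b_*$.

We build increasing directed sets $G_\alpha$ of approximations with levels below $\hat\alpha$, for $0<\alpha\le\omega_1$. We require that $G_\alpha$ uses every $\hat\delta$ with $\delta<\alpha$, and meets every dense class in $H$ over each of its members. For $\alpha=1$ we meet countably many requirements in turn, and at limits we take unions.

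To pass from $\alpha$ to $\alpha+1$, work with the approximations $c$ that use $\hat\alpha$ and satisfy $c^{<\hat\alpha}\in G_\alpha$. Let $\mathcal D\in H$ be dense over such a $c$. By $(*)$, the lower parts of members of $\mathcal D$ form a dense class over $c^{<\hat\alpha}$, and this class is in $H$. So $G_\alpha$ meets it, and $c$ can be extended into $\mathcal D$ with its lower part still in $G_\alpha$. There are only countably many requirements, so $G_{\alpha+1}$ exists.

Put $G=G_{\omega_1}$. Let $N$ be the atomic set described by $G$, and $N_\delta$ its part below $\hat\delta$. By $(*)$ we can always add a witness for a formula just below $\hat\delta$, or a designated element on top. So $(N_\delta)_{\delta>0}$ is a strictly increasing continuous elementary chain of countable models.

Say $\delta$ is \emph{marked} if some $b\in N$ satisfies:
\begin{enumerate}
\item[(a)] for each finite $r\subseteq N_\delta$, $b$ forks between finite subsets of $N_\delta$ containing $r$;
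\item[(b)] for each $e\in\cl(N_\delta b)\setminus N_\delta$ there is a finite $r\subseteq N_\delta$ with $re\notin\R(b)$.
\end{enumerate}
This depends only on $(N,N_\delta)$. It remains to show that $\delta>0$ is marked if and only if $\delta\in S$.

\emph{Let $\delta\in S$}, and take $b=b_{\hat\delta}$. Since $\R(b)$ is restless, it is dense to add an instance of forking just below $\hat\delta$. This gives (a). Let $e\in\cl(c^{<\hat\delta}b)$ occur in $c$. If $c^{<\hat\delta}e\in\R(b)$, we can add a variable equal to $e$ just below $\hat\delta$, and by $(*)$ no promise is broken. This gives (b).

\emph{Let $\delta\notin S$}, and suppose $b$ satisfies (a). Consider approximations $d$ containing $b$ and $\hat\delta$. Let $\A(d)$ be the family of $s\supseteq d^{<\hat\delta}$ that can be adjoined below $\hat\delta$ without breaking a promise of $d$ above $\hat\delta$. It is unbounded by $(*)$. Call $d$ \emph{settled} if $b$ does not fork between any $s\supseteq d^{<\hat\delta}$ and any $s'\in\A(d)$.

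By (a), no member of $G$ is settled. By genericity, some $c\in G$ has no settled extension by ordinary levels. Adjoining any $s\in\A(c)$ just below $\hat\delta$ gives such an extension. So $\A(c)$ is restless for $b$, and $\A(c)\subseteq\R(b)$.

Let $d$ be an unsettled extension of $c$, as witnessed by $s\subseteq s'$ and $e\in s'\cap\cl(sb)\setminus\cl(s)$. We can add $s$ just below $\hat\delta$, and add $s'$ at a new level just above $\hat\delta$ with $e$ designated. By genericity, $G$ contains such an extension. Then $e\in\cl(N_\delta b)\setminus N_\delta$, and the level of $e$ lies below every level of $c$ above $\hat\delta$. So $c^{<\hat\delta}re\in\A(c)\subseteq\R(b)$ for all finite $r\subseteq N_\delta$. Thus (b) fails.
\end{proof}

We now extract an independence relation. Let $P(r)$ be the set of elements $x$ such that, for all $s\supseteq r$ and $e\in\cl(sx)\setminus\cl(s)$, we have $x\in\cl(se)$. We call them \emph{points} over $r$. For $s\supseteq r$ we have $P(r)\subseteq P(s)$, and closure over $s$ is a pregeometry on $P(r)$. Independence of points refers to this pregeometry.

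\begin{definition}
A tuple $b$ is \emph{based on $r$ with basis $\bar x$} if $\bar x\subseteq P(r)\cap\cl(rb)$ is independent over $r$, and
\[P(s)\cap\cl(sb)\subseteq\cl(s\bar x)\]
for every $s\supseteq r$ over which $\bar x$ is independent. The length of $\bar x$ is the \emph{dimension} of $b$. We say $b$ is \emph{free from $A$ over $r$}, and write $b\perp_r A$, if $\bar x$ is independent over $rA$.
\end{definition}

Any two bases have the same closure over $r$, so these notions do not depend on $\bar x$. If $b\perp_r s$, then $b$ is based on $rs$ with the same basis, and we call $\tp(b/rs)$ a \emph{free extension} of $\tp(b/r)$. Free extensions exist over every finite set, by extension.

\begin{lemma}\label{calc}
\leavevmode
\begin{enumerate}
\item\label{dom} Let $b$ be based on $r$ with basis $\bar x$. If $\bar y\subseteq P(r)$ is independent over $r\bar x$, it is independent over $rb$.
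\item\label{cat} If $a$ is based on $r$ with basis $\bar x$, and $b$ is based on $ra$ with basis $\bar y\subseteq P(r)$, then $ab$ is based on $r$ with basis $\bar x\bar y$.
\item\label{sym} \textup{(Symmetry)} If $a,b$ are based on $r$, then $a\perp_r b$ if and only if $b\perp_r a$. In that case $ab$ is based on $r$.
\item\label{lift} \textup{(Lifting)} Let $b\subseteq c$ both be based on $r$. If $c\perp_r s$, then $b\perp_r s$. If $b\perp_r s$, then $c\perp_r s'$ for some $s'\equiv_{rb}s$.
\item\label{pts} If $x\notin\cl(r)$, then $x\in P(s)\setminus\cl(s)$ for some $s\supseteq r$.
\item\label{dens} If $\bar x\subseteq P(r)\cap\cl(rc)$ is independent over $r$, then $c$ is based on some $s\supseteq r$ with basis $\bar x$.
\item\label{sub} If $c$ is based on $r$ and $b\subseteq c$, then $b$ is based on some $s\supseteq r$ with $c\perp_r s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{dom}) Apply the definition with $s=ry_{<j}$.

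(\ref{cat}) Let $\bar x\bar y$ be independent over $s\supseteq r$, and let $w\in P(s)\cap\cl(sab)$. By (\ref{dom}), $\bar y$ is independent over $sa$, so $w\in\cl(sa\bar y)$. As $\bar x$ is independent over $s\bar y$, we get $w\in\cl(s\bar y\bar x)$.

(\ref{sym}) By (\ref{dom}), each side says that the two bases are jointly independent. The last claim follows from (\ref{cat}).

(\ref{lift}) A basis $\bar y$ of $b$ extends to a basis $\bar y\bar w$ of $c$. This gives the first claim. By (\ref{dom}), $\bar w$ is independent over $rb\bar y$. Choose $s'\equiv_{rb\bar y}s$ with $\bar w$ independent over $rb\bar ys'$.

(\ref{pts}) The family of $s\supseteq r$ with $x\notin\cl(s)$ is unbounded. By Theorem \ref{wf} it has a member $s$ above which $x$ does not fork within the family. If $u\supseteq s$ and $e\in\cl(ux)\setminus\cl(u)$, then $ue$ is not in the family. That is, $x\in\cl(ue)$.

(\ref{dens}) Argue in the same way with $c$ and the family of $s\supseteq r$ over which $\bar x$ is independent. If $u$ is in the family and $w\in P(u)\cap\cl(uc)\setminus\cl(u\bar x)$, then $uw$ is in the family, and $c$ forks between $u$ and $uw$.

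(\ref{sub}) Among the $s\supseteq r$ with $c\perp_r s$, choose one that maximizes the dimension of $P(s)\cap\cl(sb)$ over $s$. This dimension is at most that of $c$. Let $\bar y$ be a basis of that set, and extend it to a basis $\bar y\bar w$ of $c$ over $s$.

We claim that $\bar w$ is independent over $sb$. If not, let $j$ be least with $w_j\in\cl(sbw_{<j})$. Choose $w'_{\le j}\equiv_{sb\bar y}w_{\le j}$ with $w'_{<j}$ independent over $sc$. Then $c\perp_s w'_{<j}$, and $\bar yw'_j$ contradicts maximality over $sw'_{<j}$.

Now let $\bar y$ be independent over $u\supseteq s$. Conjugating $u$ over $sb\bar y$, we may assume that $\bar y\bar w$ is independent over $u$. Then $P(u)\cap\cl(ub)\subseteq\cl(u\bar y)$ by maximality.
\end{proof}

\section{A minimal counterexample}

Let $b$ be based on $r$. We say $\tp(b/r)$ is \emph{stationary} if it has only one free extension over each finite $s\supseteq r$. It is \emph{nowhere stationary} if none of its free extensions is stationary. In that case $b$ has positive dimension, since otherwise $\tp(b/rb)$ would be a stationary free extension.

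\begin{hypothesis}\label{hyp2}
$\K$ is not $\omega$-stable.
\end{hypothesis}

We now fix the closure operator for the rest of the paper. Put $x\in\cl(r)$ if, for every $M\prec\M$ containing $r$ and every $x'\equiv_r x$, there is a constrained pair $M\prec M'$ with $x'\in M'\prec\M$.

\begin{lemma}\label{tame}
This is a closure operator, and some based tuple has a nowhere stationary type.
\end{lemma}

\begin{proof}
The first axiom follows from Fact \ref{bls}(2). If $M,x'$ witness $x\notin\cl(r)$, then $x'\notin\cl(M)$. Since $M$ realizes every type over $r$ that is realized in $\M$, extension holds. If $\cl(\emptyset)=\M$, then every type over a countable model is constrained, and Fact \ref{bls}(1) contradicts Hypothesis \ref{hyp2}.

Suppose no type is nowhere stationary. By Lemma \ref{calc}(\ref{pts}), choose $x\in P(r)\setminus\cl(r)$ with $\tp(x/r)$ stationary. Conjugating, we find $M\supseteq r$ such that $x$ lies in no constrained extension of $M$ inside $\M$. In particular $x\notin\cl(M)$.

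We build increasing finite sets $r_n\subseteq M$ and $c_n\supseteq r_nx$, with $c_n$ based on $r_n$ with basis $x$ and $\tp(c_n/r_n)$ stationary. Any element of $M$ can be added to $r_n$ and $c_n$. Suppose we want to realize a formula over $c_n$, and let $y$ be a solution. By Lemma \ref{calc}(\ref{dens}) and our assumption, there is $s\supseteq r_n$ on which $c_ny$ is based with basis $x$, with stationary type. Take $s'\equiv_{r_n}s$ in $M$. Stationarity gives $s'\equiv_{c_n}s$. So we can choose $y'$ with $s'y'\equiv_{c_n}sy$, and continue with $r_{n+1}=s'$ and $c_{n+1}=c_ns'y'$.

With bookkeeping, $M'=\bigcup_n c_n$ is a model containing $Mx$. By stationarity, $\tp(c_n/M)$ does not split over $r_n$. So $M\prec M'$ is constrained, a contradiction.
\end{proof}

\begin{lemma}\label{parallel}
Let $a\equiv_r a_0$ be based on $r$, with $a\perp_r a_0$. Suppose $a\equiv_s a_0$ for all $s\supseteq r$ with $aa_0\perp_r s$. Then $\tp(a/ra_0)$ is stationary.
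\end{lemma}

\begin{proof}
Let $a_1,a_2$ realize $\tp(a/ra_0)$ and be free from $s\supseteq ra_0$. Comparing both with a third realization, we may assume $a_2\perp_r sa_1$. By symmetry, $a_0\perp_r a_1a_2$. Choose $a_0'\equiv_{ra_1a_2}a_0$ free from $sa_1a_2$. The hypothesis applies to both pairs $a_ia_0'$, so $a_1\equiv_s a_0'\equiv_s a_2$.
\end{proof}

\begin{lemma}\label{reduce}
If $\tp(b/r)$ is nowhere stationary, there is $s\supseteq r$ on which $b$ is based with dimension one, such that $\tp(b/s)$ is nowhere stationary.
\end{lemma}

\begin{proof}
Enlarge $r$ so that $\tp(b/r)$ is nowhere stationary of least possible dimension. Suppose its basis splits into nonempty parts $\bar x^1,\bar x^2$.

By Lemma \ref{calc}(\ref{dens}) and minimality, there is $s_1\supseteq r\bar x^1$ on which $b$ is based with basis $\bar x^2$, with stationary type. By Lemma \ref{calc}(\ref{dens}) again, $s_1$ is based on some $r'\supseteq r$ with basis $\bar x^1$. Conjugating $r'$ over $s_1$, we may assume $\bar x^2$ is independent over $r's_1$. Replace $r$ by $r'$ and $s_1$ by $r's_1$. Do the same with the two parts exchanged, to get $s_2$. By Lemma \ref{calc}(\ref{dom}), the properties of $s_1$ survive this second enlargement of $r$.

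Choose $b'\bar y^2s_2'\equiv_{s_1}b\bar x^2s_2$ with $\bar y^2$ independent over $s_1\bar x^2$. Then choose $b''\bar y^1\equiv_{s_2'}b'\bar x^1$ with $\bar y^1$ independent over $s_2'\bar x^1\bar x^2$. The tuple $b''$ has basis $\bar y^1\bar y^2$ over $r$, and $b\perp_r b''$.

Let $u\supseteq r$ satisfy $bb''\perp_r u$. By Lemma \ref{calc}(\ref{dom}), $b$ and $b'$ are both free from $u$ over $s_1$, so $b\equiv_u b'$. Likewise $b'\equiv_u b''$, using $s_2'$. By Lemma \ref{parallel}, $\tp(b/rb'')$ is stationary, a contradiction.
\end{proof}

\begin{proposition}\label{minimal}
There is a nowhere stationary type $q=\tp(b/r_0)$ of dimension one with the following property. If $b$ is based on a finite set $E\supseteq r_0$ and $b\not\perp_{r_0}E$, then $\tp(b/E)$ has a stationary free extension.
\end{proposition}

\begin{proof}
Take $b$ from Lemma \ref{tame}. Consider the sets on which $b$ is based with dimension one and nowhere stationary type. This family is unbounded, and it is nonempty by Lemma \ref{reduce}. By Theorem \ref{wf}, it has a member $r_0$ above which $b$ does not fork within the family. Let $x$ be a basis of $b$ over $r_0$.

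If $b\not\perp_{r_0}E$, then $x\in\cl(E)$. If $\tp(b/E)$ were nowhere stationary, so would be $\tp(b/Ex)$. Lemma \ref{reduce} would then give a member of the family containing $Ex$. But $b$ forks between $r_0$ and any such set.
\end{proof}

Fix $q$ and $r_0$. From now on a \emph{free type} is a free extension of $q$, and freeness of a realization of $q$ is over $r_0$ unless we say otherwise.

\section{Building models along a morass}

\begin{definition}
A \emph{condition of height $m$} is a finite family $c$ of elements of $\M$, indexed by variables in $\{-1,\dots,m-1\}\times\omega$, and considered up to type. The first coordinate of a variable is its \emph{level}. We require that the \emph{base} $c^{<0}$ contains $r_0$. Each level $i\ge0$ has a designated nonempty tuple $\bar x_i\subseteq P(r_0)$, and $c^{\le i}$ is based on $c^{<i}$ with basis $\bar x_i$.
\end{definition}

By Lemma \ref{calc}(\ref{cat}), $c$ is based on $c^{<i}$ with basis $\bar x_i\cdots\bar x_{m-1}$. Extensions of conditions have the same height and the same designated tuples.

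\begin{lemma}\label{extend}
If $c\perp_{c^{<i}}s$, then $c$ has an extension whose new variables lie below level $i$ and include a copy of $s$ with the given type over $c$.
\end{lemma}

\begin{proof}
Use induction on $i$. If $i=0$, add $s$ to the base; the other levels are unharmed by Lemma \ref{calc}(\ref{dom}). If $i>0$, Lemma \ref{calc}(\ref{dens}) gives $u\supseteq c^{<i-1}$ on which $sc^{<i}$ is based with basis $\bar x_{i-1}$. Conjugate $u$ over $sc^{<i}$ so that the higher designated points stay independent over $usc^{<i}$. Add $u$ below level $i-1$ by induction, and then add $s$ at level $i-1$. Lemma \ref{calc}(\ref{dom}) again takes care of the higher levels.
\end{proof}

An extension $c'$ of $c$ is an \emph{$n$-preparation} of $c$ if:
\begin{itemize}
\item For every $i$, each of the first $n$ formulas with parameters in $c^{<i}$ that has a solution has one in $c'^{<i}$.
\item If a subtuple $a$ of $c$ realizes $q$ and is not free from $c^{\le i}$, then $a$ is based on $c'^{\le i}$ with stationary type.
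\end{itemize}
Preparations exist. The first clause uses extension and Lemma \ref{extend}. The second uses Lemma \ref{calc}(\ref{sub}), Proposition \ref{minimal}, lifting, and Lemma \ref{extend}. By lifting, both clauses persist under further extension.

Fix a coloring $\chi:[\omega_1]^2\to\omega$. An \emph{$n$-table} is a map $\tau:[\theta_n]^2\to\{0,\dots,n\}$. The table of $f\in\F_n$ is $\tau_f(i,j)=\min(\chi(f(i),f(j)),n)$. An $(n+1)$-table $\tau$ induces $n$-tables $\tau_0,\tau_1$, by restricting along $\iota,\pi$ and truncating at $n$.

A family of conditions $c^\tau$ is \emph{coherent} if $(c^\tau)^{<i}$ depends only on $\tau\rest[i]^2$. Its initial parts then form a finite tree. If one member is extended, coherence can be restored by extending the others. To do so, go up the tree, and at each node choose the level over its old lower part so that its designated points are independent over the new lower part.

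A \emph{system} gives, for each $n$, a coherent family of conditions $c_n^\tau$ of height $\theta_n$. We require that $c^\tau_{n+1}$ is an $n$-preparation of a condition containing $\iota(c_n^{\tau_0})$ and $\pi(c_n^{\tau_1})$. Here maps act on the levels of variables and fix $-1$.

By Fact \ref{morass}, the types $f(c_n^{\tau_f})$, for $f\in\F_n$ and $n<\omega$, form a directed family. Let $N$ be the atomic set they describe, and $N_\gamma$ its part below level $\gamma$. The preparations make $(N_\gamma)_{\gamma<\omega_1}$ a continuous elementary chain of countable models. The points $\bar x_\gamma$ are independent over $N_\gamma$, so $N$ has size $\aleph_1$. Also, a copy $f(c_n^{\tau_f})$ is free from $N_{f(i)}$ over its part below $f(i)$, and free from $N_{f(i)+1}$ over its part up to $f(i)$.

By Fact \ref{morass}(\ref{coh}), the set $E_m(\gamma)=f((c_m^{\tau_f})^{\le i})$, where $f\in\F_m$ and $f(i)=\gamma$, depends only on $m$ and $\gamma$. In the same way $E_m(i)$ is defined for a level $i$ of any $c_n^\tau$ with $n\ge m$.

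\begin{definition}
A \emph{code} is a tuple $(m,c,i,a)$, where $c$ is a condition of height $\theta_m$ and $a$ is a subtuple realizing $q$. We require that $a$ is free from $c^{<i}$ but not from $c^{\le i}$, and that $a$ is based on $c^{\le i}$ with stationary type.
\end{definition}

There are countably many codes. Let $a\in N$ realize $q$ and be free from $N_0$. Its \emph{level} $\gamma(a)$ is the least $\gamma$ such that $a$ is not free from $N_{\gamma+1}$. By the preparations, for all large $m$ there is $f\in\F_m$ carrying a code $(m,c_m^{\tau_f},i,\hat a)$ to $a$, with $f(i)=\gamma(a)$. We call it a code of $a$. By lifting,
\begin{equation}\label{codefree}
a\perp_{E_m(\gamma(a))}N_{\gamma(a)+1}.
\end{equation}
So the code and the level determine $\tp(a/N_{\gamma(a)+1})$. This is where the minimality of $q$ is used.

\section{Homogeneous patterns}

Fix a finite $z\supseteq r_0$.

\begin{definition}
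A \emph{pattern} is a triple $(u,p,p')$, where $u\supseteq z$ is finite and $p,p'$ are free types over $u$. A \emph{pair} is a triple $(u,a,a')$, considered up to type over $z$, where $u\supseteq z$, both $a$ and $a'$ realize $q$, $a$ is free from $u$, and $a'$ is free from $ua$. Each pair determines a pattern.

One pattern or pair \emph{contains} another \emph{over $z$} if the smaller embeds in the larger by an elementary map of parameter sets that fixes $z$. A pair contains a pattern if its own pattern does. Two patterns, or two pairs, are \emph{compatible} if a single one contains both. A pattern is \emph{homogeneous} if any two pairs containing it are compatible.
\end{definition}

\begin{theorem}\label{homog}
Every pattern is contained in a homogeneous pattern.
\end{theorem}

Call a pair \emph{complete} if any two pairs containing it are compatible.

\begin{lemma}\label{complete}
Every pair is contained in a complete pair.
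\end{lemma}

\begin{proof}
Otherwise build a binary tree of pairs in which siblings are incompatible, adding witnesses for formulas along the way. Each branch $\eta$ gives a countable model $M_\eta\supseteq z$ and a type in $\Sat(M_\eta)$. No two of these types are conjugate by an isomorphism over $z$.

For each $\eta$, build a continuous $\omega_1$-chain of countable models containing $z$, in which each successor realizes a conjugate of this type over its predecessor. A fixed model of size $\aleph_1$ can be isomorphic over $z$ to at most $\aleph_1$ of the unions. This is because filtrations agree on a club, and the model has only $\aleph_1$ initial segments and finite tuples. So Hypothesis \ref{hyp} fails.
\end{proof}

Compatibility is an equivalence relation on complete pairs. For a pattern $O$, let $C(O)$ be the set of classes of complete pairs containing $O$. If $C(O)$ is a singleton, then $O$ is homogeneous.

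\begin{proof}[Proof of Theorem \ref{homog}]
Suppose $|C(O)|\ge2$ for all $O$ containing a given pattern. Then there are a pattern $O_1=(s_*,p,p')$ and a set $\A$ of classes such that $C(O)$ meets both $\A$ and its complement whenever $O$ contains $O_1$. Indeed, if some $C(O)$ is finite, take $O_1$ with $C(O_1)$ of least size. Otherwise diagonalize against the countably many patterns.

Let $\chi$ be as in Fact \ref{coloring}. Identify the colors with the tuples $(k,\kappa,\kappa',\lambda,\lambda')$, where $k<\omega$ and the other entries are codes. For each $A\subseteq\omega$ we build a system, with model $N^A$. Its first condition has $s_*$ in the base. At level $0$ it has a pair with pattern $O_1$, and the two bases are the designated points. Such a condition exists by Lemma \ref{calc}(\ref{dens}).

\emph{Tasks.} A color gives a \emph{task}, which consists of two codes and a target. The task is $(\kappa,\kappa',\A)$ if $k\in A$, and $(\lambda,\lambda',\text{complement of }\A)$ if $k\notin A$.

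Consider an $(n+1)$-table $\tau$ and levels $k_n\le i<\theta_n\le j$ with $\tau(i,j)\le n$. Suppose the codes of the task of $\tau(i,j)$ have stages $m,m'\le n$, and put $E=E_m(i)$ and $E'=E_{m'}(j)$. Suppose that $E$ and $E'$ have the types of the corresponding initial parts of the two codes, and that the coded tuples realize $p$ and $p'$. The codes then specify stationary types $\sigma$ over $E$ and $\sigma'$ over $E'$. We arrange:

$(\dagger)$ For some $u$ in the base, $(u,a,b)$ is a complete pair with class in the target whenever $a\models\sigma$, $b\models\sigma'$, $b\perp_{E'}Eu$ and $a\perp_E ub$.

By stationarity, the type of such a triple $(u,a,b)$ depends only on $\tp(EE'u)$. So it is enough to find one instance.

\emph{This is possible.} Start with the conditions $\iota(c_n^{\tau_0})$, and add the levels $j\ge\theta_n$ in turn. We treat one node of the tree at a time, restoring coherence after each, and finish with preparations.

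Let $d$ be the part below $j$. It contains the copy $d_0$ of the lower levels of $\pi(c_n^{\tau_1})$. We must add a tuple $e$ whose type over $d_0$ is prescribed, with $e\perp_{d_0}d$. Choose any such $e$, and handle $i=k_n,\dots,\theta_n-1$ in order. At step $i$ we enlarge the base and change the type of $e$ over $d$, but we keep its type over $r=d_0d^{<i}$. This preserves the earlier tasks.

By Lemma \ref{calc}(\ref{dom}) and (\ref{cat}), $r$ is based on the base $s_0$ of $d$, and $d^{\le i}$ is based on $r$ with basis $\bar x_i$. Let $X$ be $d^{\le i}$ together with a copy of the condition of the first code, chosen free from $de$ over $E$. Let $Y$ be $e$ together with a copy of the condition of the second code, chosen free from $de$ over $E'$. Both $X$ and $Y$ are based on $r$. By lifting, the coded tuples $a\subseteq X$ and $b\subseteq Y$ are free from $r$.

The pattern $(r,\tp(a/r),\tp(b/r))$ contains $O_1$. So there is a complete pair $(u,a^*,b^*)$, with class in the target, such that $u\supseteq r$, $a^*\equiv_r a$ and $b^*\equiv_r b$. Use lifting and symmetry twice to find $X^*,Y^*$ with
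\[X^*a^*\equiv_r Xa,\qquad Y^*b^*\equiv_r Yb,\qquad X^*\perp_r Y^*.\]
Now $rX^*Y^*$ is based on $s_0$, and $a^*b^*\perp_{s_0}u$. By lifting, we may conjugate $u$ over $s_0a^*b^*$ so that $rX^*Y^*\perp_{s_0}u$.

Replace $d^{\le i}$ and $e$ by their copies in $X^*$ and $Y^*$. Choose the rest of $d$ over $d_0d^{\le i}$ so that its remaining designated points are independent over everything chosen so far. Add $u$ to the base. All the points involved are independent over $s_0u$. So by Lemma \ref{calc}(\ref{dom}) we still have a condition with $e\perp_{d_0}d$, and $(u,a^*,b^*)$ is an instance of $(\dagger)$.

\emph{This is enough.} Suppose $h:N^A\to N^B$ is an isomorphism over $s_*$, with $k\in A\setminus B$. Choose an increasing sequence $(\delta_\xi)_{\xi<\omega_1}$ with $h[N^A_{\delta_\xi}]=N^B_{\delta_\xi}$. Let $a_\xi,b_\xi\in N^A$ be the copy of the initial pair at level $\delta_\xi$. The levels of $h(a_\xi)$ and $h(b_\xi)$ lie in $[\delta_\xi,\delta_{\xi+1})$. Let $v_\xi$ consist of these two levels and $\delta_\xi$.

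Thin out so that $a_\xi,b_\xi,h(a_\xi),h(b_\xi)$ have fixed codes $\kappa,\kappa',\lambda,\lambda'$. Let $n_0$ exceed their stages and the color $(k,\kappa,\kappa',\lambda,\lambda')$. By Fact \ref{morass}(\ref{coh}), each ordinal shares a member of $\F_{n_0}$ with only finitely many smaller ordinals. By the $\Delta$-system lemma, we can thin out further so that no member of $\F_{n_0}$ meets two of the $v_\xi$. By Fact \ref{coloring}, there are $\xi<\zeta$ such that $\chi$ takes our color on $v_\xi\times v_\zeta$.

Put $a=a_\xi$ and $b=b_\zeta$. Their levels first lie in a common member of $\F_{n+1}$ for some $n\ge n_0$, so $(\dagger)$ was arranged for them. We have $b\perp_{E'}Eu$ and $a\perp_E u$ by (\ref{codefree}). Since $b$ is free from $N^A_{\delta_\zeta}\supseteq Eua$, symmetry gives $a\perp_E ub$. Hence $(u,a,b)$ is a complete pair with class in $\A$, for some $u\subseteq N_0^A$.

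In the same way, $(u',h(a),h(b))$ is a complete pair with class outside $\A$, for some $u'\subseteq N^B_0$. But $ab$ is free from $N^A_{\delta_\xi}$, so the pair $(u\,h^{-1}(u'),a,b)$ contains both. This is a contradiction. So the $N^A$ are pairwise non-isomorphic over $s_*$, against Hypothesis \ref{hyp}.
\end{proof}

\section{Calm types}

We keep $z$ fixed. For a free type $p$ over $u\supseteq z$, write $\Delta(p)$ for the pattern $(u,p,p)$.

\begin{definition}
A pattern $O$ is \emph{near $p$} if it is compatible with $\Delta(p^+)$ for every free extension $p^+$ of $p$. It is \emph{far} if there is $p$ such that $O$ contains $\Delta(p)$ and $O$ is near no free extension of $p$. A free type $p$ is \emph{calm} if no far pattern contains $\Delta(p)$.
\end{definition}

For an example, take refining equivalence relations $E_n$. The pattern saying that two elements lie in different $E_n$-classes is far, and no type is calm.

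\begin{theorem}\label{calm}
Every free type over a finite set containing $z$ has a calm free extension.
\end{theorem}

\begin{proof}
Suppose $p_0$, over $s_*$, has none. Take $\chi$ constantly $0$, so that a system needs only one condition at each stage. We build conditions $c_\nu$ of height $\theta_n$, for $\nu\in2^n$, so that each $\eta\in2^\omega$ gives a system and a model $N^\eta$. The first condition has $s_*$ in the base. At level $0$ it has a realization $a_0$ of $p_0$, and the designated point is a basis of $a_0$. So each level $i$ of each condition carries a copy $a_i$ of $a_0$.

\emph{The construction.} Treat the nodes one at a time, in order of length, keeping a finite list of far patterns. Let $\nu$ have length $n+1$, and start from $c=c_{\nu\rest n}$. Call a subtuple of $c_{\nu\rest n}$ \emph{active} if it realizes $q$ and is free from $c^{<k_n}$.

\emph{Step 1.} Go through the subtuples $a$ of $c_{\nu\rest n}$ that realize $q$ and are free from the base, and through the patterns $O$ on the list. Suppose the type of $a$ over the current base has a free extension $p^+$ with $\Delta(p^+)$ incompatible with $O$. Then enlarge the base, by lifting, so that $a$ realizes such a $p^+$ over it. Let $R$ be the resulting $c^{<k_n}$.

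\emph{Step 2.} We find $R'\supseteq R$ and two copies $c^0,c^1$ of $c$ over $R$, each free from $R'$, such that the pattern of $a_i^0,a_i^1$ over $R'$ contains a far pattern for every $i\ge k_n$.

Start with $R'=R$, and choose tuples $a_i'$ for $i\ge k_n$ in turn. Let $u$ consist of $R'$, the $a_j$ with $j\ne i$, and the $a_j'$ already chosen. Then $\tp(a_i/u)$ is a free extension of $p_0$, so it is not calm. Hence there are $w\supseteq u$ and $a_i'\equiv_u a_i$ such that $(w,a_i,a_i')$ is a pair containing a far pattern. By lifting, conjugate $w$ over $R'a_ia_i'$ so that all the $a_j$ and $a_j'$ chosen so far are jointly free from it. Let this conjugate be the new $R'$.

Replacing one tuple at a time shows that $(a_i')_{i\ge k_n}\equiv_R(a_i)_{i\ge k_n}$. Extend these two families to copies $c^0,c^1$ of $c$ over $R$. Both copies are free from $R'$, because their designated points are.

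\emph{Step 3.} For now keep only the two separate types $\tp(c^0/R')$ and $\tp(c^1/R')$. Go through the active tuples $a$. If the pattern of $a^0,a^1$ over $R'$ is compatible with a far pattern, enlarge $R'$ so that it contains one. By lifting, both types extend freely to the new $R'$.

\emph{Step 4.} Realize the two types with $c^1\perp_{R'}c^0$. Then $\iota(c^0)\cup\pi(c^1)$ is a condition. Add $R'$ to it below level $k_n$, by Lemma \ref{extend}. For each active $a$ in turn, the tuple $a^0a^1$ is free from $R'$ over the current base. By lifting, we can add to the base a conjugate of $R'$ over the base and $a^0a^1$.

Now, for each active $a$, the pattern of $a^0,a^1$ over the base either contains a far pattern or is incompatible with all far patterns. The first alternative holds for the $a_i$ with $i\ge k_n$. Whenever it holds, put such a far pattern on the list, and say that it was \emph{recorded at $\nu$}. Let $c_\nu$ be an $n$-preparation of the result.

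\emph{Two tuples with the same code.} Suppose $a,a'\in N^\eta$ have the same code $(m,c,i,\hat a)$ and different levels. We claim there are $n\ge m$ and a tuple $\tilde a$, active at the node $\eta\rest(n+1)$, such that $a,a'$ have the types of $\tilde a^0,\tilde a^1$, in some order, over the base of $c_{\eta\rest(n+1)}$.

Factor the two maps in $\F_m$ through a common member of some $\F_l$. Let $n$ be the first step that sends the level $i$ to two different places. Before that step, the two compositions agree on all levels $\le i$, by Fact \ref{morass}(\ref{coh}). Let $\tilde a$ be the image of $\hat a$ at stage $n$ along the composition for $a$. It is active, and step $n$ uses $\iota$ for one composition and $\pi$ for the other.

Continuing along the composition for $a$ carries $\tilde a$ to $a$. Continuing along the composition for $a'$ carries $\tilde a$ to a tuple with the same code and level as $a'$. By (\ref{codefree}), that tuple has the same type as $a'$ over $N_0^\eta$. This proves the claim.

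\emph{The models differ.} Suppose $h:N^\eta\to N^{\eta'}$ is an isomorphism over $s_*$, and $\eta\rest m\ne\eta'\rest m$. Consider the copies $a_\delta\in N^\eta$ of $a_0$ at the levels $\delta$ with $h[N^\eta_\delta]=N^{\eta'}_\delta$. Choose two of them, $a=a_\delta$ and $a'=a_{\delta'}$ with $\delta<\delta'$, such that $a,a'$ have the same code and $h(a),h(a')$ have the same code, both of stage at least $m$. The levels of $h(a)$ and $h(a')$ are different. Identify the two models along $h$, and put $M=N^\eta_\delta$. Both $a$ and $a'$ are free from $M$.

By the claim in $N^\eta$, the types of $a,a'$ over $M$ contain a far pattern $O$ recorded at some $\nu\subseteq\eta$. Apply the claim in $N^{\eta'}$. The alternative of being incompatible with all far patterns is now excluded. So these types also contain a far pattern $O'$ recorded at some $\nu'\subseteq\eta'$. Here we swap the two sides of a pattern when necessary, which preserves being far. The nodes $\nu,\nu'$ are different. The rest of the argument is symmetric, so assume $\nu$ was treated first.

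Let $p$ witness that $O$ is far. The type of $a$ over the base of $c_\nu$ contains a conjugate of $p$ over $z$. So Step 1 succeeds for $a$ and $O$ at the next node of $\eta$. Thus $\tp(a/M)$ has a finite restriction $p^+$ with $\Delta(p^+)$ incompatible with $O$.

At the node $\nu'$, the pattern $O$ is already on the list. The active tuple given by the claim has the type of $a$ over each base considered in Step 1. As $a$ is free from $M$, the restriction $p^+$ shows that Step 1 succeeds for this tuple and $O$. So the types of $a,a'$ over $M$ contain a diagonal pattern incompatible with $O$. They also contain $O$, which is absurd. So the $N^\eta$ are pairwise non-isomorphic over $s_*$, against Hypothesis \ref{hyp}.
\end{proof}

\begin{corollary}\label{notlocal}
$\K$ is not locally stable.
\end{corollary}

\begin{proof}
Suppose it is. Say a free type \emph{determines} $\varphi$ if any two of its free extensions over the same set agree on the instances of $\varphi$. Every free type has a free extension that determines $\varphi$. Otherwise we could build a binary tree of free types over an increasing sequence of finite sets whose union is a model $M$. This would give $2^{\aleph_0}$ members of $\Sat(M)$ with different $\varphi$-types.

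Let $p$ be a free type. Since $q$ is nowhere stationary, $p$ has free extensions $p_1,p_2$ over some $u$ that disagree on an instance of some $\varphi$. The pattern $(u,p_1,p_2)$ contains $\Delta(p)$. It is incompatible with $\Delta(p^+)$ whenever $p^+$ determines $\varphi$, so it is far. Thus no free type is calm, contradicting Theorem \ref{calm}.
\end{proof}

\section{Limit types and the main theorem}

We now let $z$ vary, and say over which set each notion is meant.

\begin{lemma}\label{step}
Let $r_0\subseteq z_0\subseteq z$. Let $p$ be a free type over a set containing $z$, and let $O_0$ be near $p$ over $z_0$. Then there are a free extension $p'$ of $p$ and a pattern $O$ such that:
\begin{enumerate}
\item over $z$, $O$ is homogeneous, is near $p'$, and contains $\Delta(p\rest z)$;
\item over $z_0$, $O$ contains $O_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{calm}, extend $p$ to $p_1$ calm over $z$. Since $O_0$ is near $p$, some extension of $\Delta(p_1)$ contains $O_0$ over $z_0$. By Theorem \ref{homog}, extend it further to $O$ homogeneous over $z$. As $p_1$ is calm, $O$ is not far. So $O$ is near some free extension of $p_1$.
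\end{proof}

Fix a countable elementary submodel $H$ of a large $H(\lambda)$ containing $T$ and $q$. Let $M\supseteq r_0$ be a countable model. Call $P\in\Sat(M)$ \emph{generic} if its finite restrictions over sets containing $r_0$ are free types, and it meets every dense set in $H$ of free extensions of each such restriction.

Generic types exist, and the union of a countable chain of generic types is generic. A generic type is not constrained. Indeed, by Fact \ref{bls}(1) there are only countably many schemes for constrained types, and since $q$ is nowhere stationary it is dense to disagree with any one of them.

\begin{lemma}\label{twin}
If $P\in\Sat(M)$ is generic, there is a countable $M_1\succ M$ that realizes $P$ and carries a generic extension of $P$.
\end{lemma}

\begin{proof}
A \emph{state} consists of a finite $z\subseteq M$, a pattern $O$, and the type over $z$ of a tuple $(w,c,a,a')$, such that:
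\begin{itemize}
\item over $z$, $O$ is homogeneous, is near a restriction of $P$, and contains $\Delta(P\rest z)$;
\item $(w,a,a')$ is a pair containing $O$ over $z$;
\item $c\supseteq wa$ is based on $w$, with the same basis as $a$.
\end{itemize}
By Lemma \ref{calc}(\ref{dom}), $a'$ is free from $c$. States exist by Lemma \ref{step} and genericity, starting from $O_0=\Delta(q)$. They can be extended in two ways.

\emph{Enlarging $c$.} Let $s\supseteq c$, with $a'$ free from $s$. By Lemma \ref{calc}(\ref{dens}), $s$ is based on some $w'\supseteq w$ with the basis of $a$. Conjugate $w'$ over $s$ so that $a'$ is free from $w's$. Then $(w',w's,a,a')$ gives a state.

\emph{Enlarging $z$.} Let $z\subseteq z'\subseteq M$. By Lemma \ref{step} and genericity, there is a pattern $O'$ that satisfies the first clause for $z'$ and contains $O$ over $z$. Take any pair $(u,a_1,a_1')$ containing $O'$ over $z'$. It contains $O$ over $z$, and $O$ is homogeneous. So it is compatible over $z$ with $(w,a,a')$. After enlarging $u$, we find $w_1\subseteq u$ with $w_1a_1a_1'\equiv_z waa'$. Choose $c_1$ with $w_1c_1a_1a_1'\equiv_z wcaa'$. Since $a_1$ is free from $u$, so is $c_1$ over $w_1$. Thus $(u,uc_1,a_1,a_1')$ gives a state over $z'$ that extends the old one.

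Build a sequence of states in which $z$ exhausts $M$. Use the first move to add witnesses for all formulas over $c$, and to meet all the dense sets for $a'$ over subsets of $c$. The union of the sets $c$ is a model $M_1\succ M$ containing $a$. Both $a$ and $a'$ realize $P$, and $\tp(a'/M_1)$ is generic.
\end{proof}

\begin{corollary}\label{limit}
Some model of size $\aleph_1$ has an unconstrained limit type.
\end{corollary}

\begin{proof}
Iterate Lemma \ref{twin} $\omega_1$ times, taking unions at limits. We get a strictly increasing continuous chain of models $M_\alpha$ with generic types $P_\alpha$, each realized in $M_{\alpha+1}$. The union of the $P_\alpha$ is a limit type. If it were constrained, so would be some $P_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (1) implies (3) by Fact \ref{bls}(3). Suppose $\K$ is not $\omega$-stable. By Fact \ref{wch}, $2^{\aleph_0}=2^{\aleph_1}$, so Hypotheses \ref{hyp} and \ref{hyp2} hold. Then (2) fails by Corollary \ref{notlocal}, and (3) fails by Corollary \ref{limit}.
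\end{proof}

\begin{proof}[Proof of Corollary \ref{stable-cor}]
A stable theory has only countably many $\varphi$-types over a countable model, so its class of atomic models is locally stable.
\end{proof}

What remains of the problem is the following. Dense linear orders give the simplest class satisfying its hypotheses, and there the many models come from stationary sets of cuts.

\begin{question}\label{q}
Suppose $\K$ is not locally stable and has an unconstrained limit type. Does ZFC prove that $\K$ has $2^{\aleph_1}$ models of size $\aleph_1$?
\end{question}

\end{document}
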